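\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ol}{\overline}

\begin{document}
\title[$\cZ$-structures for lattices and extensions]{$\cZ$-structures for lattices of $\Q$-rank one and for group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\cZ$-structure gives a group a boundary with the main features of Gromov and visual boundaries. Bestvina asked whether groups with finite classifying spaces have such structures, and Farrell and Lafont asked for equivariant ones, called $E\cZ$-structures. Nonuniform lattices in semisimple Lie groups of higher rank are a basic test case, because they are neither CAT(0) nor relatively hyperbolic. We prove the following.\medskip

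\noindent\textbf{Theorem A.} \emph{Every torsion-free irreducible lattice of $\Q$-rank one admits a $\cZ$-structure.}\smallskip

\noindent\textbf{Theorem B.} \emph{If the Lie group has a simple factor of real rank one, then each of its torsion-free irreducible lattices admits an $E\cZ$-structure.}\smallskip

\noindent\textbf{Theorem C.} \emph{The class of groups admitting $\cZ$-structures is closed under extensions.}\medskip

Theorem A places no restriction on the type or the real rank of the Lie group. Its proof uses equivariant resolution of singularities to open up the limit sets of horoballs. Theorem B provides equivariant boundaries for the Hilbert modular groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let a group $\Gamma$ act freely, properly and cocompactly on a Euclidean retract (ER) $X$. In the terminology of Bestvina \cite{Be}, a compactification $\ol X=X\sqcup Z$ is a \emph{$\cZ$-structure} on $\Gamma$, with \emph{boundary} $Z$, if
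\begin{enumerate}
\item $\ol X$ is an ER in which $Z$ is a $\cZ$-set, and
\item (nullity) for each compact $D\subseteq X$, the diameters in $\ol X$ of the translates $\gamma D$ tend to $0$.
\end{enumerate}
It is an \emph{$E\cZ$-structure} \cite{FL} if, in addition,
\begin{enumerate}
\item[(3)] the action of $\Gamma$ extends to $\ol X$.
\end{enumerate}
Condition (1) alone defines a \emph{weak} $\cZ$-structure. Each of these structures forces $\Gamma$ to have type F, that is, a finite classifying space. The converse was raised as a question in \cite{Be} and \cite{FL}. Guilbault \cite{Gu} constructed weak $\cZ$-structures for large classes of type F groups, including all extensions of one nontrivial type F group by another. His method gives no control over the sizes of translates, and nullity has been obtained only under more geometric hypotheses.

\begin{example}
Among torsion-free groups, $\cZ$-structures are known for CAT(0) groups, hyperbolic groups \cite{BM}, systolic groups \cite{OP}, Baumslag--Solitar groups and some of their relatives \cite{GMT,GMS}, and finite index subgroups of mapping class groups \cite{DMS,Ha}. They pass to free and direct products \cite{Ti}, to semidirect products with $\mathbb Z$ \cite{GHP}, and from peripheral subgroups to relatively hyperbolic groups \cite{Da}.
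\end{example}

Throughout the paper, $G$ is a connected semisimple Lie group with trivial center and no compact factors. Its torsion-free lattices have type F. The uniform ones are CAT(0), and in real rank one the nonuniform ones are covered by \cite{Da} and \cite{GHP}. In higher rank, an irreducible nonuniform lattice has exponentially distorted cyclic subgroups \cite{LMR} and is not relatively hyperbolic \cite{BDM}. We know of no published construction of $\cZ$-structures that applies to these groups.

\begin{theorem}\label{A}
Every torsion-free irreducible lattice $\Gamma\le G$ of $\Q$-rank one admits a $\cZ$-structure.
\end{theorem}

\begin{example}
Lattices of $\Q$-rank one arise in $SL_3(\R)$ from isotropic hermitian forms over real quadratic fields, and in $SL_{2d}(\R)$ from $SL_2$ over division algebras of degree $d$. Thus Theorem \ref{A} covers nonuniform Kazhdan lattices of arbitrarily large real rank.
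\end{example}

When $G$ has a factor of rank one, the construction is equivariant.

\begin{theorem}\label{B}
If some simple factor of $G$ has real rank one, then every torsion-free irreducible lattice in $G$ admits an $E\cZ$-structure.
\end{theorem}

\begin{corollary}\label{Hilbert}
Let $k$ be a totally real field of degree $d\ge2$, with ring of integers $\mathfrak o$. Every torsion-free subgroup of finite index in $PSL_2(\mathfrak o)$ has an $E\cZ$-structure whose boundary is the join of $S^{2d-3}$ with a Cantor set.
\end{corollary}

The topological part of the argument also gives a counterpart, with nullity, of Guilbault's extension theorem. It contains the product theorem of Tirel \cite{Ti} and the case $Q=\mathbb Z$, which is due to Guilbault, Healy and Pietsch \cite{GHP}. Recall that a $\cZ$-boundary of a group also compactifies the group itself, by way of an orbit map.

\begin{theorem}\label{C}
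Let $1\to\Delta\to\Gamma\to Q\to1$ be exact, where $\Delta$ and $Q$ have $\cZ$-structures with boundaries $\partial\Delta$ and $\partial Q$. Then $\Gamma$ has a $\cZ$-structure with boundary $\partial Q*\partial\Delta$. It can be chosen to be an $E\cZ$-structure if the structure on $Q$ is one and the conjugation action of $\Gamma$ on $\Delta$ extends to $\Delta\cup\partial\Delta$.
\end{theorem}

The last hypothesis always holds for the usual boundary of a hyperbolic or free abelian group $\Delta$.

\begin{corollary}
Let $\mathbf G$ be a connected linear algebraic $\Q$-group whose $\Q$-simple quotients have $\Q$-rank at most one. Every torsion-free arithmetic subgroup of $\mathbf G$ admits a $\cZ$-structure.
\end{corollary}

\begin{proof}
The group has type F \cite{BS}. Some finite index subgroup maps onto a product of torsion-free irreducible lattices of $\Q$-rank at most one, with poly-$\mathbb Z$ kernel. Apply Theorems \ref{A}, \ref{C} and \ref{swap}.
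\end{proof}

Here is the idea behind Theorem \ref{A}. The lattice acts cocompactly on the complement $X$ of a family of disjoint horoballs in the symmetric space. We fiber $X$ over a nonpositively curved manifold $B$, so that a fiber $F$ lies in a solvable group $N\rtimes\R$ with boundary $N\cup\{\infty\}$. Each horoball accumulates on an algebraic subset of $N$, usually singular, which we call its slit. We obtain a boundary for $F$ by opening up all the slits. An arbitrary blow-up need not be compatible with nullity. We therefore resolve singularities equivariantly for \emph{right} translations, which are the motions of bounded displacement, and this makes the new boundary coordinates vary exponentially slowly on $F$. The boundary of $X$ is then the join $\partial B*\partial F$.

\begin{remark}
We do not settle the question for all lattices. In $\Q$-rank at least two the horoballs overlap, and the uniform transversality in Lemma \ref{transverse} can fail at the resulting corners. We also do not know whether Theorem \ref{A} can always be made equivariant.
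\end{remark}

Section \ref{background} collects the results that we quote. Section \ref{topology} proves a compactification theorem for spaces that resemble products, and Section \ref{horoballs} constructs the boundary of the fiber. The main theorems are assembled in Section \ref{proofs}.

\section{Terminology and background}\label{background}

\subsection{$\cZ$-sets and $\cZ$-compactifications}
All spaces are locally compact, separable and metrizable. We write $Y^+$ for the one-point compactification of $Y$. A compactification $\ol Y=Y\sqcup\partial Y$ is a \emph{$\cZ$-compactification} if some homotopy of $\ol Y$ starts at the identity and has image in $Y$ at all positive times. A $\cZ$-compactification of an ER is an ER; see \cite[\S2]{Gu}. The visual compactification of a Hadamard manifold is an example.

\begin{theorem}[{\cite[Prop.~2.1]{BM}}]\label{BMcrit}
Let $\ol Y$ be a finite-dimensional compactum containing an ER $Y$ as a dense open subset. Suppose that every neighborhood $U$ of a point $z\in\ol Y-Y$ contains a neighborhood $U'$ of $z$ such that $U'\cap Y$ contracts in $U\cap Y$. Then $\ol Y$ is a $\cZ$-compactification.
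\end{theorem}

\begin{theorem}[{\cite[Lemma 1.4]{Be}, \cite{GM}}]\label{swap}
Let $\Gamma$ act freely, properly and cocompactly on an ER $X$. Any $\cZ$-boundary of a finite index subgroup of $\Gamma$ can be attached to $X$ to give a $\cZ$-structure on $\Gamma$, without changing the induced compactification of that subgroup.
\end{theorem}

\subsection{Reduction theory}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, and let $E=G/K$ be the symmetric space, with base point $o$. Nonuniform lattices in groups of real rank one are counted as having $\Q$-rank one. We use the following form of reduction theory; see \cite{Bo,GR,Pr}.

\begin{theorem}\label{reduction}
Let $\Gamma\le G$ be an irreducible lattice of $\Q$-rank one. There are a finite-dimensional real representation $V$ of $G$, a $K$-invariant inner product for which $\mathfrak p$ acts symmetrically, a $G$-orbit $\cO=\R_{>0}Kv_0\subseteq V-\{0\}$, and a countable $\Gamma$-invariant set $\cV\subseteq\cO$ of vectors, taken up to sign, with the following properties.
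\begin{enumerate}
\item For $w\in\cO$, the stabilizer of the line $\R w$ is parabolic, and every simple ideal of $\mathfrak g$ contains some $Y$ with $Yw=w$.
\item Put $\beta_v(go)=\log\|g^{-1}v\|$. The horoballs $O_v=\{\beta_v\le0\}$, $v\in\cV$, are pairwise disjoint and form a locally finite family.
\item $\Gamma$ acts cocompactly on $X=\{x\in E\mid\beta_v(x)\ge0\text{ for all }v\in\cV\}$.
\end{enumerate}
\end{theorem}

One takes for $V$ an exterior power of $\mathfrak g$. The elements of $\cV$ are suitably scaled generators of the top exterior powers of the nilradicals of the cusps.

\subsection{Equivariant principalization}
The next statement is Hironaka's theorem in its functorial form.

\begin{theorem}[{\cite[Th.~3.35 and Prop.~3.9.1]{Ko}}]\label{Hironaka}
Let an algebraic group act on a smooth variety $\mathbf M$, all defined over $\R$, and let $\mathcal I$ be a nonzero invariant ideal sheaf. There are a smooth variety $\mathbf W$ and a projective morphism $\mathbf W\to\mathbf M$, defined over $\R$, such that the action lifts to $\mathbf W$, the morphism is an isomorphism away from the zero set of $\mathcal I$, and $\mathcal I$ pulls back to the ideal of a divisor with simple normal crossings.
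\end{theorem}

We will \emph{cut $\mathbf W(\R)$ open} along this divisor. In local coordinates, this replaces $\R^i\times\R^j$ by the disjoint union of the $2^i$ closed orthants times $\R^j$. The result is a smooth manifold with corners that maps properly to $\mathbf W(\R)$. Smooth actions preserving the divisor lift to it.

\section{Topological results}\label{topology}

In this section $\ol B$ and $\ol F$ are $\cZ$-compactifications of ERs, with $F$ noncompact and $B$ either noncompact or a point.

\subsection{Compactifying a product by a join}
Consider a set $\mathcal R$ of pairs $((b,u),(b',u'))$ of points of $B\times F$, and homeomorphisms $\varphi$ of $\partial B$ and $\psi$ of $\partial F$. We say that $\mathcal R$ \emph{covers} $(\varphi,\psi)$ if every sequence in $\mathcal R$ has a subsequence of one of the following types:
\begin{enumerate}
\item[(i)] both $(b_k,u_k)$ and $(b_k',u_k')$ converge in $B\times F$;
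\item[(ii)] $b_k\to\zeta\in\partial B$ and $b_k'\to\varphi(\zeta)$;
\item[(iii)] $b_k$ and $b_k'$ converge in $B$, while $u_k\to z\in\partial F$ and $u_k'\to\psi(z)$.
\end{enumerate}
Nothing is required of the $F$-coordinates in (ii). Hence the fibers may be distorted arbitrarily badly as one goes to infinity in $B$.

\begin{proposition}\label{join}
Suppose that finitely many sets of pairs are given, each covering some $(\varphi,\psi)$. Then $B\times F$ has a $\cZ$-compactification $W$ with boundary $\partial B*\partial F$ and the following property. If $(w_k,w_k')$ is a sequence in one of the given sets and $w_k\to\omega\in\partial B*\partial F$, then $w_k'\to(\varphi*\psi)(\omega)$.
\end{proposition}

The proof uses a slope function, as in Tirel's work \cite{Ti}. The idea of absorbing distortion by a slowly growing slope appears in \cite[Ex.~3.1]{Be} and \cite{GHP}.

Give $\ol F$ a metric of diameter less than $1$. For a sequence $1=\delta_1>\delta_2>\cdots\to0$, let $\sigma:[0,1]\to[1,\infty]$ be the decreasing homeomorphism that has $\sigma(\delta_j)=j$ and is linear in between. Call $q(u)=\sigma(d(u,\partial F))$ the associated \emph{gauge}.

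\begin{lemma}\label{gauge}
If each $\delta_{j+1}$ is small enough in terms of $\delta_j$, there is a homotopy $e_t:\ol F\to\ol F$, $t\in[0,\infty]$, with $e_0$ constant and $e_\infty=\id$, such that for $t<\infty$ we have $e_t(\ol F)\subseteq F$ and
\[
|q(e_tu)-\min\{q(u),t\}|\le3 .
\]
\end{lemma}

\begin{proof}
Let $k_\tau$, $\tau\in[0,1]$, push $\ol F$ instantly into $F$. Since $F$ is contractible, we may take $k_1$ constant. The functions $d(k_\tau u,\partial F)$ and $\max\{d(u,\partial F),\tau\}$ have the same zero set in the compact space $\ol F\times[0,1]$. So for $\delta_{j+1}$ small, if either function is at most $\delta_{j+1}$, the other is at most $\delta_j$. Their images under $\sigma$ then differ by at most $2$. Put $e_t=k_{\sigma^{-1}(t)}$ for $t\ge1$, and $e_t=k_1$ for $t\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{join}]
If $B$ is a point, take $W=\ol F$. Otherwise, add the reverse of each given set to the list; it covers $(\varphi^{-1},\psi^{-1})$. Call the pairs in these sets \emph{related}.

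Choose a gauge $p$ on $\ol B$ as in Lemma \ref{gauge}. By the covering property, we may also require that $p(b)\ge j+1$ implies $p(b')\ge j$ for related pairs. Then
\begin{equation}\label{pbound}
|p(b)-p(b')|\le2 .
\end{equation}
Next choose a gauge $q$ on $\ol F$. Since $\{p\le j^2\}$ is compact in $B$, we can take $\delta_{j+1}$ so small that every related pair with $p(b)\le j^2$ and $q(u)\ge j+1$ satisfies
\begin{equation}\label{near}
d(u,z)\le\delta_j\quad\text{and}\quad d(u',\psi z)\le\delta_j\quad\text{for some }z\in\partial F .
\end{equation}
If $q(u)\ge\sqrt{p(b)}+2$, this applies with $j=\lfloor q(u)\rfloor-1$ and gives $q(u')\ge q(u)-2$. So in all cases $q(u)-q(u')\le\sqrt{p(b)}+2$. By symmetry,
\begin{equation}\label{qbound}
|q(u)-q(u')|\le\sqrt{p(b)+2}+2 .
\end{equation}

Write points of $\ol B*\ol F$ as $[b,u,s]$, where $u$ is forgotten when $s=0$ and $b$ is forgotten when $s=1$. Give $(b,u)\in B\times F$ the \emph{slope} $s=q(u)/(p(b)+q(u))$, and embed $B\times F$ in $(B\times F)^+\times(\ol B*\ol F)$ accordingly. Let $W$ be the union of the image with $\{\infty\}\times(\partial B*\partial F)$. If $p+q\to\infty$ and $s\to s_0$, then $p\to\infty$ unless $s_0=1$, and $q\to\infty$ unless $s_0=0$. Hence $W$ is compact.

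For $w\in W$ with join coordinates $[b,u,s]$, and $t<\infty$, put
\[
\Phi_t(w)=\big(e^B_{(1-s)t}b,\ e^F_{st}u\big)\in B\times F ,
\]
and let $\Phi_\infty=\id$. This is well defined because $e_0^B$ and $e_0^F$ are constant. Continuity needs checking only as $(w,t)\to([\zeta,z,s_0],\infty)$, where $[\zeta,z,s_0]$ is a boundary point. There $m=\min\{p+q,t\}\to\infty$, with the convention that $p+q=\infty$ on the boundary. By Lemma \ref{gauge}, the two gauges of $\Phi_t(w)$ are within $3$ of $(1-s)m$ and $sm$. So $\Phi_t(w)$ leaves every compact set and its slope tends to $s_0$. Its first coordinate tends to $\zeta$ if $s_0<1$, and its second tends to $z$ if $s_0>0$. Thus $\Phi$ is continuous, and $W$ is a $\cZ$-compactification.

Finally, let $w_k\to[\zeta,z,s_0]$ and let $w_k'$ be related to $w_k$. By \eqref{pbound} and \eqref{qbound}, $w_k'$ leaves every compact set and its slope tends to $s_0$. If $s_0<1$, then $b_k\to\zeta$, so $b_k'\to\varphi(\zeta)$. If $s_0>0$, then eventually $q(u_k)\ge\sqrt{p(b_k)}+2$, and \eqref{near} gives $u_k'\to\psi(z)$.
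\end{proof}

\subsection{Spaces that resemble products}
We now transfer the join to another space by the boundary swapping argument of \cite{Be,GM}.

\begin{theorem}\label{transfer}
Let $\Gamma$ act freely, properly and cocompactly on an ER $X$, and let $D$ be compact with $\Gamma D=X$. Let $f:X\to B\times F$ be a proper map, $g:B\times F\to X$ a map, and $\Theta_t$ a homotopy from $\id_X$ to $gf$. Suppose that the set of all pairs
\[
(f\gamma x,f\gamma x')\ \ (\gamma\in\Gamma;\ x,x'\in D),\qquad (fx,f\Theta_tx),\qquad (w,fgw)
\]
covers $(\id,\id)$. Then $\Gamma$ has a $\cZ$-structure with boundary $\partial B*\partial F$.

Suppose also that, for each $\gamma\in\Gamma$, the set of pairs $(fx,f\gamma x)$, $x\in X$, covers some $(\varphi_\gamma,\psi_\gamma)$. Then the structure can be chosen to be an $E\cZ$-structure.
\end{theorem}

\begin{proof}
Apply Proposition \ref{join} to the first set of pairs. In the equivariant case, include the sets belonging to a finite generating set of $\Gamma$. Let $Z=\partial B*\partial F$, and let $\ol X\subseteq X^+\times W$ be the union of the graph of $f$ with $\{\infty\}\times Z$. It is compact because $f$ is proper. A sequence in $X$ converges to $\omega\in Z$ exactly when its image under $f$ does. Consequently $f$, $g$ and $\Theta$ all extend continuously by the identity on $Z$.

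Let $\Phi_\tau$, $\tau\in[0,1]$, push $W$ instantly into $B\times F$, and let $\varrho(x)=d(x,Z)$. Put $J_0=\id$ and, for $\tau>0$,
\[
J_\tau(x)=\begin{cases}
x&\text{if }\varrho(x)\ge2\tau,\\
\Theta_{2-\varrho(x)/\tau}(x)&\text{if }\tau\le\varrho(x)\le2\tau,\\
g\,\Phi_{\tau-\varrho(x)}f(x)&\text{if }\varrho(x)\le\tau .
\end{cases}
\]
This homotopy pushes $\ol X$ instantly into $X$.

If $\gamma_kx_k\to\omega\in Z$ with $x_k,x_k'\in D$, then $\gamma_kx_k'\to\omega$ as well. Hence the translates of $D$ form a null family. Every compact set lies in a connected finite union of translates of $D$, so nullity follows. In the equivariant case, each generator $\gamma$ extends by $\varphi_\gamma*\psi_\gamma$ to a continuous bijection of $\ol X$. Since $X$ is dense, these extensions define an action.
\end{proof}

\section{Complements of horoballs}\label{horoballs}

We keep the notation of Theorem \ref{reduction}. Write $G=G_1\times G_2$ with $G_1$ simple and $G_2$ possibly trivial, and correspondingly $E=E_1\times E_2$. Let $G_1=NAK_1$ be an Iwasawa decomposition.

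\subsection{A fibration transverse to all horospheres}

\begin{lemma}\label{rho}
There is $\rho\in\mathfrak a$, with integer eigenvalues on $V$ and positive integer eigenvalues on $\mathfrak n$, such that for every $w\in\cO$ the functional $Y\mapsto\langle Yw,w\rangle$ is nonzero on $\mathfrak h=\mathfrak n\oplus\R\rho$.
\end{lemma}

\begin{proof}
The functional $\langle Yw,w\rangle/\|w\|^2$ on $\mathfrak g_1$ vanishes on $\mathfrak k_1$, so it is represented by a vector $\mu(w)\in\mathfrak p_1$. By Theorem \ref{reduction}, $\mu(\cO)$ is a single nonzero $K_1$-orbit. It therefore meets $\mathfrak a$ in a finite set. Choose an integral $\rho$ in the open positive chamber that is orthogonal to no element of this set. If the functional vanishes on $\mathfrak n$, then $\mu(w)\in\mathfrak a$, so it does not vanish on $\rho$.
\end{proof}

Let $V_j$ be the $j$-eigenspace of $\rho$, where $|j|\le J$, and write $w=w_-+w_0+w_+$ according to the sign of $j$. Since $\mathfrak n$ raises $j$, Lemma \ref{rho} shows that $\cO\cap V_0=\varnothing$. As $\cO$ is compact modulo scaling,
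\begin{equation}\label{nozero}
\|w\|\le C\max\{\|w_+\|,\|w_-\|\}\qquad(w\in\cO).
\end{equation}

Put $a_t=\exp(-t\rho)$ and $H=\{na_t\}\cong N\times\R$. Give $H$ a left-invariant Riemannian metric, and write $|h|=d(1,h)$. The element $a_t^{-1}$ multiplies $V_j$ by $e^{jt}$. For $t\ge0$, the norm of $\Ad(a_t)$ on $\mathfrak n$ is $O(e^{-t})$.

For $v\in\cV$, the set of $g\in G_1$ with $(gv)_-=0$ is a proper analytic subset. Otherwise $\rho$ would have nonnegative eigenvalues and trace zero on the span of $G_1v$, forcing $v\in V_0$. Since $\cV$ is countable, we may conjugate $\Gamma$ so that $v_-\neq0$ for all $v\in\cV$. The lowest nonzero component of $v$ is unchanged by $N$. So there are $c_v,m_v>0$ with
\begin{equation}\label{height}
\|(h^{-1}v)_-\|\ge c_ve^{-m_vt}\qquad(h=na_t).
\end{equation}

Let $B=\exp(\rho^\perp)o_1\times E_2$, where $\rho^\perp$ is taken in $\mathfrak a$. This is a Hadamard manifold. The map $(h,b)\mapsto hb$ identifies $H\times B$ with $E$. The projection $E\to B$ is $1$-Lipschitz, because the Iwasawa projection is. We abbreviate $\beta_v(ho)$ to $\beta_v(h)$.

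\begin{lemma}\label{transverse}
For every compact subset of $B$ there is $L$ such that, for all $b$ in that subset, all $v\in\cV$ and all $h\in H$,
\[
L^{-1}\le\|\nabla_h\,\beta_v(hb)\|\le L\qquad\text{and}\qquad|\beta_v(hb)-\beta_v(h)|\le L .
\]
\end{lemma}

\begin{proof}
Write $b=g_bo$, with $g_b$ in a compact subset of $\exp(\rho^\perp)\times G_2$. This gives the second inequality. The element $g_b$ normalizes $H$. The derivative of $\beta_v(hb)$ along the left-invariant field $Y\in\mathfrak h$ is $-\langle Y'w,w\rangle/\|w\|^2$, where $w=g_b^{-1}h^{-1}v$ and $Y'=\Ad(g_b)^{-1}Y$. Apply Lemma \ref{rho} and compactness.
\end{proof}

If $hb\in O_v$, call $\sigma=-\beta_v(hb)$ its \emph{depth}. Follow the field $\nabla_h\beta_v/\|\nabla_h\beta_v\|^2$ from $h$ for time $\sigma$, and call this path the \emph{$b$-track} of $h$. It has speed at most $L$, and depth decreases along it at unit rate. If $hb\in X$, the track is constant. Reparametrizing tracks linearly by $\theta\in[0,1]$ gives maps $r_b^\theta:H\to H$, jointly continuous in all variables. Put $r_b=r_b^1$. Then $hb\mapsto r_b(h)b$ retracts $E$ onto $X$, and $r_o$ retracts $H$ onto the fiber
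\[
F=\{h\in H\mid ho\in X\}.
\]
In particular, $X$ and $F$ are ERs.

\subsection{Opening a slit}
The \emph{slit} of $v\in\cV$ is the closed set
\[
\Lambda_v=\{n\in N\mid(n^{-1}v)_+=0\}.
\]
By \eqref{nozero}, $\beta_v(na_t)\to-\infty$ as $t\to\infty$ when $n\in\Lambda_v$. Since the horoballs are disjoint, so are the slits. Off the slit, $\beta_v(na_t)\to+\infty$ locally uniformly in $n$.

Fix $v$ and write $w=h^{-1}v$. For $n\notin\Lambda_v$, the function $\log(\|w_+\|/\|w_-\|)$ has $t$-derivative between $2$ and $2J$. It vanishes at a single time $t=\tau_v(n)$, which depends smoothly on $n$ and tends to $\infty$ as $n$ approaches $\Lambda_v$. For $n$ near the slit, this is roughly the time at which the line $t\mapsto na_t$ is deepest in $O_v$. The line leaves $O_v$ only much later.

\begin{lemma}\label{delay}
Given $R$ and a compact subset of $N$, there are $T,c>0$ with the following property. If $n$ lies in that subset, $t\ge T$ and $\beta_v(na_t)\ge-R$, then
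\[
n\notin\Lambda_v,\qquad t-\tau_v(n)\ge ct,\qquad \partial_t\beta_v(na_t)>0 .
\]
\end{lemma}

\begin{proof}
We have $\|w_-\|=O(e^{-t})$. So by \eqref{nozero}, $\|w_+\|$ is bounded below for large $t$. Hence $n\notin\Lambda_v$ and
\[
2J(t-\tau_v(n))\ge\log(\|w_+\|/\|w_-\|)\ge t-O(1).
\]
Also $\frac12\partial_t\|w\|^2\ge\|w_+\|^2-J\|w_-\|^2>0$.
\end{proof}

\begin{proposition}\label{blowup}
There are a smooth manifold with corners $N_v$, with interior $N-\Lambda_v$, and a proper map $N_v\to N$, such that:
\begin{enumerate}
\item the map extends the inclusion and sends $\partial N_v$ into $\Lambda_v$;
\item for each $f\in C_c^\infty(N_v)$, the function $\tilde f(na_t)=f(n)$ satisfies
\[
\|d\tilde f(na_t)\|\le C_f\,e^{-(t-\tau_v(n))}\qquad(n\notin\Lambda_v,\ t\ge\tau_v(n)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y=e^{-t}$ and $\delta_y(n)=a_tna_t^{-1}$. In exponential coordinates, $\delta_y$ is polynomial in $y$. The group $H$ is the identity component of the real points of $\mathbf H=\mathbf N\rtimes\mathbf G_m$, with product
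\[
(n,y)(n',y')=(n\,\delta_y(n'),\,yy').
\]
The same formula defines a right action of $\mathbf H$ on the affine space $\mathbf M=\mathbf N\times\mathbf A^1$. Consider the polynomial map
\[
P(n,y)=\sum_jy^{J+1-j}(n^{-1}v)_j
\]
from $\mathbf M$ to $V$. On $H$ it equals $y^{J+1}h^{-1}v$. It vanishes exactly on $\{y=0\}$, and it satisfies $P(xh')=y'^{J+1}h'^{-1}P(x)$ for $h'=(n',y')$. So its coordinates generate an invariant ideal. Apply Theorem \ref{Hironaka} to this ideal, cut open, and let $M$ be the component containing $H$.

Then $M$ is a manifold with corners with interior $H$. It maps properly to $N\times[0,\infty)$, and right multiplication by $H$ extends to a smooth action on $M$. Because the ideal has become locally principal, the map $h\mapsto[w]=[h^{-1}v]$ extends to a smooth equivariant map from $M$ to the projectivization of $\cO$. Define
\[
N_v=\{x\in M\mid\|w_+\|=\|w_-\|\}.
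\]
By \eqref{nozero}, neither $w_+$ nor $w_-$ vanishes on this closed set. The function $\log(\|w_+\|/\|w_-\|)$ is therefore smooth near $N_v$. It has positive derivative along the flow $x\mapsto xa_s$, which preserves every face of $M$. Hence $N_v$ is a manifold with corners, and the flow identifies $N_v\times\R$ with an open subset of $M$.

The interior of $N_v$ is the graph of $\tau_v$, which we identify with $N-\Lambda_v$. By \eqref{height}, $\tau_v$ is bounded below on bounded sets, so $N_v\to N$ is proper. Since $\tau_v$ is locally bounded on $N-\Lambda_v$, no boundary point lies over that set. This proves (1).

Extend $f$ to $N_v\times\R$ so that it is constant along the flow. On $H$ this extension is $\tilde f$. The left-invariant fields $Y\in\mathfrak h$ generate the right action, so they extend smoothly to $M$. As $f$ has compact support, $|Y\tilde f|\le C\|Y\|$ on $N_v$. Finally, for $x$ in the graph of $\tau_v$ and $Y\in\mathfrak n$,
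\begin{equation}\label{contract}
(Y\tilde f)(xa_s)=\big((\Ad(a_s)Y)\tilde f\big)(x).
\end{equation}
Together with $\rho\tilde f=0$, this gives (2).
\end{proof}

\subsection{The boundary of the fiber}
Let $\widehat N$ be the fiber product over $N$ of all the $N_v$, and let $\partial F=\widehat N\cup\{\infty\}$ be its one-point compactification. The map $\widehat N\to N$ is proper. Since the slits are disjoint, each of its fibers embeds in a single $N_v$. By Hurewicz's inequality, $\partial F$ is finite-dimensional. We also use the coarser compactification $\ol H=(N\times(-\infty,\infty])^+$ of $H$.

Call a sequence $h_k=n_ka_{t_k}$ \emph{admissible} if $|h_k|\to\infty$ and, for each $v$, the numbers $\beta_v(h_k)$ are bounded below. Such a sequence \emph{converges to $\infty$} if it does so in $\ol H$. It \emph{converges to $z=(z_v)\in\widehat N$} if $t_k\to\infty$ and $n_k\to z_v$ in $N_v$ for every $v$. By Lemma \ref{delay} and a diagonal argument, every admissible sequence has a convergent subsequence.

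Fix a smooth function $\chi$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. A \emph{test function} is a smooth function on $H$ of one of the forms
\[
\phi=f(n)\chi(t),\quad f\in C_c^\infty(N);\qquad\qquad \phi=f(n)\chi(t-\tau_v(n)),\quad f\in C_c^\infty(N_v).
\]
The second is understood to vanish over $\Lambda_v$. We say that these have \emph{type $0$} and \emph{type $v$}, respectively.

The functions $f$ may be regarded as functions on $\partial F$, where they separate points. If an admissible sequence converges to $z$, then $\phi(h_k)\to f(z)$ by Lemma \ref{delay}. Extend each $\phi$ by $f$ to $\ol F=F\sqcup\partial F$. A countable uniformly dense set of test functions then embeds $\ol F$ in $F^+\times\R^{\mathbb N}$ with compact image. We give $\ol F$ this topology. For sequences in $F$, it induces the convergence just defined. The space $\ol F$ is finite-dimensional, being a countable union of closed sets of bounded dimension.

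\begin{lemma}\label{decay}
A test function of type $0$ satisfies $\|d\phi(h)\|\le Ce^{-c|h|}$ on $H$, for some $C,c>0$. A test function of type $v$ satisfies such an estimate on each set $\{\beta_v\ge-R\}$.
\end{lemma}

\begin{proof}
On the support of $\phi$, $n$ is bounded and $t$ is bounded below. So only large $t$ matters, and there $|h|=O(t)$. For type $0$, the derivative is $O(e^{-t})$ because $\Ad(a_t)$ contracts $\mathfrak n$. For type $v$, combine Lemma \ref{delay} with Proposition \ref{blowup}(2).
\end{proof}

\begin{lemma}\label{tracks}
Let $(b_k)$ be a bounded sequence in $B$.
\begin{enumerate}
\item Let $(h_k)$ be admissible and converge to $z$. Suppose that $d(h_k,h_k')$ is bounded, or that $h_k'$ lies on the $b_k$-track of $h_k$ for each $k$. Then $(h_k')$ is admissible and converges to $z$.
\item Let $(h_k)$ be any sequence tending to $\infty$ in $\ol H$. If $h_k'$ lies on the $b_k$-track of $h_k$, then $h_k'\to\infty$ in $\ol H$.
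\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to prove that $(h_k')$ is admissible and that $\phi(h_k)-\phi(h_k')\to0$ for every test function $\phi$. If $d(h_k,h_k')$ is bounded, both statements follow from Lemmas \ref{transverse} and \ref{decay}. For the statements about tracks, we may pass to a subsequence with $h_kb_k\in O_{v_k}$, where the $v_k$ are either all distinct or all equal.

Suppose that the $v_k$ are distinct. By local finiteness, the distance $R_k$ from $1$ to $\{h\mid hb_k\in O_{v_k}\}$ tends to $\infty$. For large $k$, the point of the track at depth $\sigma$ satisfies $|h|\ge R_k+\sigma/L$. For any fixed $v$, disjointness of the horoballs gives $\beta_v\ge-L$ on the whole track once $v_k\neq v$. So $(h_k')$ is admissible. By Lemma \ref{decay}, the variation of a test function along the track is at most
\[
\int_0^\infty LC\,e^{-c(R_k+\sigma/L)}\,d\sigma ,
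\]
which tends to $0$. This proves both (1) and (2) in this case.

Suppose that $v_k=v$ for all $k$. In (1), admissibility bounds the depths. The tracks then have bounded length, a case already treated. In (2), inequality \eqref{height} shows that a point at depth $\sigma$ has $t\ge\sigma/m_v-O(1)$. The $N$-coordinate therefore moves along the track with speed $O(e^{-\sigma/m_v})$, and travels a bounded distance. Since $t_k$ is bounded below, $n_k\to\infty$ in $N$. Hence $n_k'\to\infty$ as well.
\end{proof}

\begin{proposition}\label{fiber}
$\ol F$ is a $\cZ$-compactification of $F$.
\end{proposition}

\begin{proof}
Fix $z\in\partial F$. We will find nonempty contractible sets $A_k\subseteq H$ such that
\begin{enumerate}
\item[(a)] $A_k\supseteq U_k\cap F$ for some neighborhood $U_k$ of $z$, and
\item[(b)] $r_o(h_k)\to z$ whenever $h_k\in A_k$ for all $k$.
\end{enumerate}
By (b), $z$ is in the closure of $F$, and any neighborhood $U$ of $z$ contains some $r_o(A_k)$. Composing a contraction of $A_k$ with $r_o$ then contracts $U_k\cap F$ in $U\cap F$. So Theorem \ref{BMcrit} will finish the proof.

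If $z=\infty$, let $A_k=H-(D_k\times[-k,\infty))$, where $D_k\subseteq N$ is the closed ball of radius $k$ in exponential coordinates. Property (b) is Lemma \ref{tracks}(2).

Otherwise, enumerate $\cV$ as $v_1,v_2,\dots$ so that the image of $z$ in $N$ lies in no $\Lambda_{v_j}$ with $j\ge2$. In a chart of $N_{v_1}$, choose compact convex neighborhoods $D_k$ shrinking to $z_{v_1}$, such that the image of $D_k$ in $N$ misses $\Lambda_{v_2},\dots,\Lambda_{v_k}$. The set $D_k'=D_k-\partial N_{v_1}$ is contractible. Choose $T_k\ge k$ so large that on $D_k'\times[T_k,\infty)$ we have $\beta_{v_j}\ge0$ for $2\le j\le k$, and $\partial_t\beta_{v_1}>0$ wherever $\beta_{v_1}\ge0$. The latter is possible by Lemma \ref{delay}. Put
\[
A_k=\{h\in D_k'\times[T_k,\infty)\mid\beta_{v_1}(h)\ge0\}.
\]
This is the region above the graph of a continuous function on $D_k'$, so it is contractible. Every sequence in $F$ that converges to $z$ eventually lies in $A_k$, which gives (a). Any sequence $h_k\in A_k$ is admissible and converges to $z$, so (b) follows from Lemma \ref{tracks}(1).
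\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{A}]
Compactify $B$ visually and $F$ by Proposition \ref{fiber}. Define
\[
f(hb)=(b,r_oh),\qquad g(b,u)=r_b(u)\,b,\qquad\Theta_\theta(hb)=r_b(r_o^\theta h)\,b .
\]
Then $\Theta$ is a homotopy in $X$ from the identity to $gf$. We check the hypotheses of Theorem \ref{transfer}.

Suppose that $h_kb_k\in X$ leaves every compact set while $b_k$ stays bounded. By Lemma \ref{transverse}, $(h_k)$ is admissible. After passing to a subsequence, it converges to some $z\in\partial F$. By Lemma \ref{tracks}, $r_oh_k\to z$. In particular, $f$ is proper.

In all the pairs listed in Theorem \ref{transfer}, the two $B$-coordinates are a uniformly bounded distance apart. A sequence of pairs with unbounded $B$-coordinates therefore has a subsequence of type (ii). Now suppose that the $B$-coordinates are bounded. If the underlying points of $X$ or $B\times F$ have a convergent subsequence, we get type (i). If not, we may assume that their $H$-coordinates form an admissible sequence converging to some $z$. Both $F$-coordinates of the pair arise from this sequence by a bounded displacement in $H$, or by none, followed by at most three moves along tracks. By Lemma \ref{tracks}, both converge to $z$, which is type (iii). Theorem \ref{transfer} now gives a $\cZ$-structure with boundary $\partial B*\partial F$.
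\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A uniform lattice acts on the visual compactification of $E$, so let $\Gamma$ be nonuniform. Its $\Q$-rank is at most the real rank of any simple factor of $G$, and hence equals one. Take $G_1$ of real rank one. Then $B=E_2$, and $\ol H$ is the visual compactification of $H\cong E_1$. An element $\gamma=(\gamma_1,\gamma_2)$ acts diagonally on $H\times B$. Each slit is a single point $n_v$, the center of the horoball $\{\beta_v\le0\}\subseteq E_1$.

In this case $N_v$ has a canonical model. It replaces a parabolic point by a sphere, in the manner of Dahmani \cite{Da}. Let $S\subseteq N$ be the unit sphere in exponential coordinates, and put
\[
N_v=S\times[0,\infty),\qquad(\xi,r)\mapsto n_v\delta_r(\xi)\in N .
\]
We verify Proposition \ref{blowup}(2) for this model. By \eqref{contract}, it suffices to bound $d\tilde f$ on the graph of $\tau_v$. Translate so that $n_v=1$. Then $v$ is an eigenvector of $a_t$, so left multiplication by $a_t$ is an isometry of $H$ that preserves the graph. It replaces $f(\xi,r)$ by $f(\xi,e^{-t}r)$, whose derivative along $r=1$ is bounded independently of $t\ge0$. This gives the bound for $r\le1$, and compactness of the support gives it for $r\ge1$. So Section \ref{horoballs} applies with these $N_v$. The space $\partial F$ is now the sphere $N\cup\{\infty\}$ with every $n_v$ blown up.

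Next, $\gamma_1$ lifts to $\partial F$. Indeed, $n_{\gamma v}^{-1}\gamma_1n_v$ lies in the parabolic subgroup $P^-$ fixing $1\in N$. For $p\in P^-$, the conjugates $a_t^{-1}pa_t$ converge as $t\to\infty$ to an element $p_0$ that centralizes $A$, uniformly on compact subsets of $P^-$. With $r=e^{-t}$, the action on the sphere satisfies
\[
p\cdot\delta_r(\xi)=\delta_r\big((a_t^{-1}pa_t)\cdot\xi\big).
\]
So $p$ extends over $r=0$, by the action of $p_0$ on dilation orbits. These extensions define a homeomorphism $\psi_\gamma$ of $\partial F$.

Let $h_k=n_ka_{t_k}$ be admissible and converge to $z$. Then $(\gamma_1h_k)$ is admissible, by Lemma \ref{transverse} and the invariance of $\cV$. We claim that it converges to $\psi_\gamma(z)$. If $z$ lies over no $n_v$, this follows from convergence in $\ol H$. If $z$ lies over $n_v$, the Bruhat decomposition gives $\gamma_1n_k=(\gamma_1\cdot n_k)\,p_k$ for large $k$, with $p_k$ bounded in $P^-$. Since $a_{t_k}^{-1}p_ka_{t_k}$ is bounded, $\gamma_1h_k$ stays a bounded distance from $(\gamma_1\cdot n_k)a_{t_k}$. The latter sequence is thus admissible, and it converges to $\psi_\gamma(z)$. Lemma \ref{tracks} proves the claim.

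It follows, again by Lemma \ref{tracks}, that the pairs $(fx,f\gamma x)$ cover $(\gamma_2,\psi_\gamma)$. The equivariant part of Theorem \ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hilbert}]
Here $G_1=PSL_2(\R)$ and $B=(\mathbb H^2)^{d-1}$, so $\partial B=S^{2d-3}$. The space $\partial F$ is a circle cut open at a countable dense set of points, which is a Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $\Delta$ and $Q$ are nontrivial. Let $F$, $B$ and $X$ be the universal covers of finite classifying complexes for $\Delta$, $Q$ and $\Gamma$; for the existence of the last, see \cite[\S4]{Gu}. By Theorem \ref{swap}, the given boundaries compactify $F$ and $B$. Give $B$ an invariant proper metric. Choose a $\Gamma$-equivariant map $\pi:X\to B$ and a $\Delta$-equivariant map $\kappa:X\to F$, and set $f=(\pi,\kappa)$. For compact $C\subseteq B$, the set $\pi^{-1}(C)$ is $\Delta$-cocompact. Hence $f$ is proper.

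Choose a $\Delta$-map $\iota:F\to X$ and a $\Delta$-homotopy from $\id_X$ to $\iota\kappa$. By cocompactness, both $\iota(F)$ and the tracks of the points of $\pi^{-1}(C)$ lie over a compact set $C'$. Since $F$ is contractible, $\pi^{-1}(C)$ contracts in $\pi^{-1}(C')$. Translating by $\Gamma$, we find that for every $R$ there is $R'$ such that the preimage of any $R$-ball in $B$ contracts in the preimage of the concentric $R'$-ball.

Let $\Delta$ act on $B\times F$ through the second factor. Use the previous paragraph to extend over one $\Delta$-orbit of cells at a time, in finitely many dimensions. This gives a $\Delta$-map $g:B\times F\to X$ with $d(\pi g(b,u),b)$ bounded. In the same way, we get a $\Delta$-homotopy $\Theta$ from $\id_X$ to $gf$ whose tracks have uniformly bounded images in $B$.

The pairs in Theorem \ref{transfer} then have $B$-coordinates a bounded distance apart. If those coordinates go to infinity, nullity in $\ol B$ gives type (ii). The pairs over a compact subset of $B$ are relatively compact modulo $\Delta$. So their two $F$-coordinates lie in a common translate of a fixed compact set, and nullity in $\ol F$ gives type (i) or (iii). This proves the first assertion.

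For the second, fix $\gamma\in\Gamma$. Let $\varphi_\gamma$ be its action on $\partial B$, and let $\psi_\gamma$ be the extension of conjugation to $\partial F$. If $\pi(x_k)$ is unbounded, equivariance of $\pi$ gives type (ii) for the pairs $(fx_k,f\gamma x_k)$. If $\pi(x_k)$ is bounded, write $x_k=\eta_kx_k^0$ with $\eta_k\in\Delta$ and $x_k^0$ in a compact set. Then
\[
\kappa(x_k)=\eta_k\,\kappa(x_k^0),\qquad\kappa(\gamma x_k)=(\gamma\eta_k\gamma^{-1})\,\kappa(\gamma x_k^0).
\]
By nullity, a subsequence has type (i) or (iii). So these pairs cover $(\varphi_\gamma,\psi_\gamma)$, and Theorem \ref{transfer} gives an $E\cZ$-structure.
\end{proof}

\end{document}
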